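\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\ecm}{\,e\cdot\mathrm{cm}}

\begin{document}

\title{An Optimal Bound on Neutral-Higgs Cancellations and the Leading Electric Dipole Moments in the CP-violating Generational Three-Higgs-Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the CP-violating Generational Three-Higgs-Doublet Model (G3HDM), nearly degenerate neutral Higgs bosons cancel in pairs in one-loop electric dipole moments (EDMs), as Ma, Hou, Yang and Feng explained with degenerate perturbation theory. We replace this approximate statement by exact bounds, valid for any number of doublets and without a gap between the pairs. Under one positivity condition the bound is optimal and is attained by a two-doublet mass matrix. We then show that the cancellation does not protect the electron EDM, whose leading term in the heavy-mass expansion arises at two loops. For flavor-diagonal lepton and up-quark couplings this term is a single CP-odd invariant times a factor that we prove to be positive for quartic couplings up to $4$ in magnitude and heavy masses above $2.5~\mathrm{TeV}$. At three points of the previously scanned range where the one-loop electron EDM vanishes identically, the two-loop value is about $8$ to $150$ times the experimental limit. At these points the two-loop $d$ quark chromo-EDM also exceeds the one-loop top--charged-Higgs term by more than $10^3$.
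\end{abstract}

\maketitle
\clearpage

\section{Introduction}
\label{sec:intro}

The $125~\mathrm{GeV}$ Higgs boson~\cite{ATLAS,CMS} couples to the weak bosons and the third generation much as the Standard Model (SM) predicts, but the light fermions may take their masses from other doublets. The Generational Three-Higgs-Doublet Model (G3HDM) of Altmannshofer and Toner~\cite{AT} assigns one doublet to each generation. As in Weinberg's three-doublet model~\cite{Weinberg}, the scalar potential can be a source of CP violation (CPV), which is tested by electric dipole moments (EDMs).

Ma, Hou, Yang and Feng~\cite{Ma} studied the EDMs of this model at one loop. They found that the heavy neutral states cancel in pairs and that this suppresses the electron EDM. The strongest constraint then came from the mercury EDM, dominated by a top--charged-Higgs loop. Their explanation of the cancellation uses degenerate perturbation theory. It requires a large gap between the pairs and does not control the remainder.

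Several related results are known. Cancellations that follow from the orthogonality of the neutral mixing matrix were discussed in Ref.~\cite{JP}, and multi-doublet sum rules in Ref.~\cite{Bento}. Two-loop graphs can exceed one-loop graphs~\cite{BZ}. The two-loop electron EDM of the two-Higgs-doublet model (2HDM) is completely known~\cite{AGHP,Complete}, as are its leading logarithms at large masses~\cite{Panico,Davila}, and there the scalar loops can cancel the top loop~\cite{KKY}. For three doublets with natural flavor conservation, Ref.~\cite{Logan} treated the charged-Higgs graphs with a CP-conserving neutral sector, and Ref.~\cite{OOR} studied the electron EDM numerically.

We improve on Ref.~\cite{Ma} in two ways. First, we prove an exact and optimal bound on the one-loop neutral amplitude, Eq.~\eqref{eq:main}, and give the remainder of the cancellation in closed form, Eq.~\eqref{eq:exact}. Second, we obtain the two-loop electron EDM of the G3HDM at leading order in the inverse heavy masses, Eq.~\eqref{eq:master}. For flavor-diagonal lepton and up-quark couplings it factorizes, Eq.~\eqref{eq:factor}, and obeys a lower bound that excludes a cancellation between the top and bosonic loops, Eq.~\eqref{eq:positive}. The two-loop integrals themselves are taken from Refs.~\cite{AGHP,Complete}.

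Section~\ref{sec:model} sets up the model. Section~\ref{sec:edm} derives the one-loop bound and the two-loop EDMs. Section~\ref{sec:num} evaluates the coefficients, proves the lower bound and compares with experiment. We conclude in Section~\ref{sec:concl}.

\section{The CP-violating Generational Three-Higgs-Doublet Model}
\label{sec:model}

\subsection{The scalar sector}

\paragraph{Potential and tadpole conditions.}
We write the potential of Refs.~\cite{AT,Ma} as
\begin{align}
V={}&\sum_a m_{aa}^2\Phi_a^\dagger\Phi_a-\sum_{a<b}\left(m_{ab}^2\Phi_a^\dagger\Phi_b+\mathrm{h.c.}\right)\nonumber\\
&+\frac12\sum_{a,b}\left[A_{ab}(\Phi_a^\dagger\Phi_a)(\Phi_b^\dagger\Phi_b)+A'_{ab}(\Phi_a^\dagger\Phi_b)(\Phi_b^\dagger\Phi_a)\right].
\label{eq:V}
\end{align}
The real symmetric matrices $A$ and $A'$ have $A_{aa}=A'_{aa}=\lambda_a$, $(A_{12},A_{13},A_{23})=(\lambda_4,\lambda_5,\lambda_6)$ and $(A'_{12},A'_{13},A'_{23})=(\lambda_7,\lambda_8,\lambda_9)$. Stability requires $\lambda_{1,2,3}\ge0$.

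We choose the vacuum expectation values $v_a$ real and positive, and define $n_a=v_a/v$, $\Pi=1-nn^T$ and $m_{ab}^2=R_{ab}+iI_{ab}$. The phase used in Ref.~\cite{Ma} is given by $m_{12}^2=|m_{12}^2|e^{i\pi\theta_2}$. The tadpole conditions fix $m_{aa}^2$ and imply
\begin{equation}
v_1v_2I_{12}=v_2v_3I_{23}=-v_1v_3I_{13}\equiv I .
\label{eq:tad}
\end{equation}
For $\Phi_a^0=(v_a+z_a)/\sqrt2$, the quadratic part of the potential is
\begin{equation}
V_2=\tfrac12 z^\dagger\cH z+\tfrac12(\re z)^TQ\,\re z,\qquad Q_{ab}=v_av_b(A+A')_{ab}.
\label{eq:V2}
\end{equation}
Here $\cH$ is Hermitian, with $\cH_{ab}=-m_{ab}^2$ for $a<b$ and $\cH_{aa}=\sum_{b\ne a}v_bR_{ab}/v_a$. It satisfies $\cH n=0$.

\paragraph{Neutral mass matrix.}
The following definitions apply to any number $N$ of doublets and any potential with a neutral vacuum. Write $z=(h+iG^0)n+\chi$ with $n^T\chi=0$. We regard $\chi$ as a real vector of dimension $2N-2$, with scalar product $\re\chi^\dagger\chi'$, and denote multiplication by $i$ by the orthogonal matrix $J$. In the variables $(h,\chi)$ the physical mass matrix is
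\begin{equation}
\mathcal M^2=\begin{pmatrix}m_0^2&\bm\omega^T\\ \bm\omega&D\end{pmatrix}>0 .
\end{equation}
Its eigenvalues are $m_k^2$, the smallest being $m_h^2$, and its normalized eigenvectors are $(c_k,\chi_k)$. We use four invariants,
\begin{equation}
m_0^2,\qquad \omega=|\bm\omega|,\qquad q=\|D-J^TDJ\|,\qquad M^2=\lambda_{\min}(D),
\label{eq:four}
\end{equation}
where $\|\cdot\|$ is the spectral norm. In the Higgs basis of the 2HDM the first three are $Z_1v^2$, $|Z_6|v^2$ and $|Z_5|v^2$. In the G3HDM,
\begin{equation}
m_0^2=n^TQn,\qquad \bm\omega=\Pi Qn,\qquad q=\|\Pi Q\Pi\| ,
\end{equation}
so only $M^2$ grows with the soft terms.

\paragraph{Heavy doublets and the CP-odd invariant.}
Let $\cH=\mu_1^2P^1+\mu_2^2P^2$, with $P^i=u_iu_i^\dagger$ and $\mu_1>\mu_2>0$. Equal masses are covered by continuity. For $\mu_2\gg v$, the light doublet $H$ and the heavy doublets $H_i$ are defined by
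\begin{equation}
\Phi_a=n_aH+\sum_iu_{ai}H_i .
\label{eq:basis}
\end{equation}
Since $P^1+P^2=\Pi$ is real, Eq.~\eqref{eq:tad} gives
\begin{equation}
\im P^i_{ab}=\sigma_i\,\frac{I\,\epsilon_{ab}}{v_av_b(\mu_1^2-\mu_2^2)},\qquad \sigma_2=-\sigma_1=1,
\label{eq:ImP}
\end{equation}
where $\epsilon_{ab}$ is antisymmetric and $\epsilon_{12}=\epsilon_{23}=\epsilon_{31}=1$. Using $\mu_1^2\mu_2^2=(\cH_{11}\cH_{22}-|\cH_{12}|^2)/n_3^2$, we introduce the dimensionless invariant
\begin{equation}
\eta\equiv\frac{v^2I}{v_1^2\mu_1^2\mu_2^2}
=\frac{v_2^2\,I_{12}}{R_{13}R_{23}+R_{12}(v_1R_{13}+v_2R_{23})/v_3-v_1v_2I_{12}^2/v_3^2}.
\label{eq:eta}
\end{equation}

\paragraph{Quartic couplings.}
Substituting Eq.~\eqref{eq:basis} in Eq.~\eqref{eq:V} produces $Z_i(H^\dagger H)(H^\dagger H_i)+\mathrm{h.c.}$ From here on $Z_i$ denotes this coupling of the $i$th heavy doublet,
\begin{equation}
Z_i=\sum_a\ell_an_au_{ai},\qquad \ell_a=\sum_b(A+A')_{ab}n_b^2 .
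\label{eq:Zi}
\end{equation}
In a background of $H$ and $H_i$, a fluctuating doublet $H_j$ has the interaction $H_j^\dagger\mathcal XH_j+\mathrm{h.c.}$, with
\begin{equation}
\begin{aligned}[b]
\mathcal X&=Z_{ij}^*\,(H_i^\dagger H)\,\mathbf 1+Z_{ij}^{\prime*}\,HH_i^\dagger,\\
Z_{ij}&=\sum_{a,b}n_a\left[A_{ab}u_{ai}|u_{bj}|^2+A'_{ab}u_{aj}u_{bj}^*u_{bi}\right].
\end{aligned}
\label{eq:Zij}
\end{equation}
The coupling $Z'_{ij}$ follows from $A\leftrightarrow A'$. For $j=i$ the two coincide and equal the coupling $Z_7$ of the 2HDM formed by $H$ and $H_i$.

\subsection{The fermion sector}

Let $m^a_{ff'}$ be the contribution of $\Phi_a$ to a fermion mass matrix in the mass basis, so that $\sum_am^a_{ff'}=m_f\delta_{ff'}$. The neutral interactions are $-h_k\,y^k_{ff'}\bar f_Lf'_R+\mathrm{h.c.}$, with
\begin{equation}
y^k_{ff'}=\delta_{ff'}\frac{m_f}{v}c_k+x_{ff'}^T\chi_k,\qquad
(x_{ff'})_a=\frac{m^a_{ff'}}{v_a}-\delta_{ff'}\frac{m_f}{v}n_a .
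\label{eq:y}
\end{equation}
For up-type quarks $\chi_k$ is replaced by $\chi_k^*$. The diagonal couplings of $H_i$, in units of those of $H$, are $\varsigma_i^e$ for the electron and $\varsigma_i^{t*}$ for the top quark, where
\begin{equation}
\varsigma^e_i=\sum_a\frac{m^a_{ee}}{m_e}\frac{u_{ai}}{n_a},\qquad
\varsigma^t_i=\sum_a\frac{(m^a_{tt})^*}{m_t}\frac{u_{ai}}{n_a}.
\end{equation}

The matrices $m^a$ depend on free flavor parameters $O^{u,d,e}$~\cite{AT,Ma}. Setting them to zero gives the generation-specific limit of Ref.~\cite{AT}. In this limit $e_R$, $u_R$ and $d_R$ couple only to $\Phi_1$, while $t_R$ couples only to $\Phi_3$, so that
\begin{equation}
\varsigma^e_i=u_{1i}/n_1,\qquad \varsigma^t_i=u_{3i}/n_3 .
\label{eq:gs}
\end{equation}
Equation~\eqref{eq:gs} itself needs only $O^e=O^u=0$.

\section{Experimental constraints and electric dipole moments}
\label{sec:edm}

We use the limits~\cite{Roussy,Graner}
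\begin{equation}
|d_e|<4.1\times10^{-30}\ecm,\qquad |d_{\rm Hg}|<7.4\times10^{-30}\ecm .
\label{eq:limits}
\end{equation}
As in Ref.~\cite{Ma}, the first is read as a limit on $d_e$ alone.

\subsection{The one-loop neutral-Higgs contribution}

\paragraph{The amplitude.}
For a fermion of charge $Q_f$, the amplitude of Ref.~\cite{Ma} is
\begin{equation}
d_f^N=\frac{eQ_f}{16\pi^2}\sum_{f',k}m_{f'}\,\cG(m_k^2)\,\im\!\left(y^k_{ff'}y^k_{f'f}\right).
\label{eq:oneloop}
\end{equation}
The loop function, written there as $-G_2(m_{f'}^2/s)/s$, is
\begin{equation}
\cG(s)=\int_0^1\frac{x^2\,dx}{xm_{f'}^2+(1-x)s}=\int_0^\infty\frac{d\rho(t)}{t+s},
\label{eq:G}
\end{equation}
with $t=xm_{f'}^2/(1-x)$ and $d\rho=x^2dx/(1-x)$. Only $d\rho\ge0$ will be used. The chromo-EDM (CEDM) is proportional to the same sum.

For each internal flavor, define the complex matrix and vector
\begin{equation}
F=\sum_k\cG(m_k^2)\,\chi_k\chi_k^T,\qquad \bm F_0=\sum_k\cG(m_k^2)\,c_k\chi_k .
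\end{equation}
The term in $c_k^2$ is real, so Eqs.~\eqref{eq:y} and \eqref{eq:oneloop} give
\begin{equation}
|d_f^N|\le\frac{e|Q_f|}{16\pi^2}\left[\sum_{f'}m_{f'}|x_{ff'}||x_{f'f}|\,\|F\|+\frac{2m_f^2}{v}|x_{ff}|\,|\bm F_0|\right].
\label{eq:dbound}
\end{equation}

\paragraph{The optimal bound.}
Assume $m_0^2M^2>\omega^2$, which holds at fixed quartic couplings once $M$ is large. Let $m_\pm^2>0$ be the eigenvalues of
$\left(\begin{smallmatrix}m_0^2&\omega\\ \omega&M^2\end{smallmatrix}\right)$.
Then, for any number of doublets and arbitrary CPV,
\begin{equation}
\boxed{\begin{aligned}
\|F\|&\le\cG(M^2)-\cG(M^2+q)+\omega^2\,\cG[m_-^2,m_+^2,M^2],\\
|\bm F_0|&\le\omega\,\big|\cG[m_-^2,m_+^2]\big| ,
\end{aligned}}
\label{eq:main}
\end{equation}
where square brackets denote divided differences. Both bounds are attained for every admissible value of the four invariants.

To prove this, let $\mathcal R$ be the $\chi\chi$ block of the real matrix $\cG(\mathcal M^2)$. It acts as
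\begin{equation}
\mathcal R\chi=\sum_k\cG(m_k^2)\chi_k\re(\chi_k^\dagger\chi),\qquad
J^T\mathcal RJ\chi=i\sum_k\cG(m_k^2)\chi_k\im(\chi_k^\dagger\chi).
\end{equation}
Subtracting, we find
\begin{equation}
(\mathcal R-J^T\mathcal RJ)\chi=F\chi^*,\qquad \|F\|=\|\mathcal R-J^T\mathcal RJ\| .
\label{eq:anti}
\end{equation}
Block inversion of $t+\mathcal M^2$ gives
\begin{equation}
\mathcal R=\int d\rho(t)\,\Sigma^{-1},\qquad \Sigma=t+D-\frac{\bm\omega\bm\omega^T}{t+m_0^2}.
\end{equation}
Put $\Sigma'=J^T\Sigma J$, $b=\omega^2/(t+m_0^2)$ and $\tau=t+M^2-b$. The assumption gives $\tau>0$, and the definitions in Eq.~\eqref{eq:four} give
\begin{equation}
\Sigma\ge\tau,\qquad 0<\Sigma'\le\Sigma+q+b .
\end{equation}
Inversion reverses the order of positive matrices, a standard step in bounding differences of matrix functions~\cite{Bhatia}. Hence
\begin{equation}
\Sigma^{-1}-\Sigma'^{-1}\le\Sigma^{-1}-(\Sigma+q+b)^{-1}\le\frac1\tau-\frac1{t+M^2+q}.
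\label{eq:order}
\end{equation}
The last step holds because $1/s-1/(s+q+b)$ decreases with $s$. Conjugation with $J$ reverses the sign of the left side, so the right side also bounds its norm. Finally,
\begin{equation}
\frac1\tau=\frac1{t+M^2}+\frac{\omega^2}{(t+M^2)(t+m_-^2)(t+m_+^2)},
\end{equation}
and integration over $d\rho$ yields the first line of Eq.~\eqref{eq:main}.

The vector $\bm F_0$ is the integral of the off-diagonal block of $(t+\mathcal M^2)^{-1}$. The length of that block is
\begin{equation}
\frac{|(t+D)^{-1}\bm\omega|}{t+m_0^2-\bm\omega^T(t+D)^{-1}\bm\omega}
\le\frac{\omega}{(t+m_-^2)(t+m_+^2)},
\end{equation}
which gives the second line.

For equality, choose a real unit vector $\hat e\perp n$ and take $\bm\omega=\omega\hat e$, $D\hat e=M^2\hat e$ and $D(i\hat e)=(M^2+q)\,i\hat e$. Let all other doublets be unmixed and unsplit, with masses at least $M$. Every inequality above is then saturated in the direction $\hat e$. This is the mass matrix of a CP-conserving 2HDM. Neither further doublets nor CPV in the potential can therefore weaken the cancellation beyond the two-doublet case.

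\paragraph{A bound without the positivity condition.}
Let $r(t)=\sum_kc_k^2/(t+m_k^2)\le1/(t+m_h^2)$ and $\bm p=(t+D)^{-1}\bm\omega$, so that $|\bm p|\le\omega/M^2$. Block inversion also gives $\Sigma^{-1}=(t+D)^{-1}+r\,\bm p\bm p^T$, with off-diagonal block $-r\bm p$. The term $(t+D)^{-1}$ is bounded by Eq.~\eqref{eq:order} with $b=0$. The rank-one term contributes $r|\bm p|^2$, because $J\bm p\perp\bm p$. Using $|\cG'(s)|\le\cG(s)/s$, we obtain for every positive mass matrix
\begin{equation}
\|F\|\le\frac{q}{M^2}\,\cG(M^2)+\frac{\omega^2}{M^4}\,\cG(m_h^2),\qquad
|\bm F_0|\le\frac{\omega}{M^2}\,\cG(m_h^2).
\label{eq:simple}
\end{equation}
Thus every flavor-changing channel falls at least as fast as $M^{-4}\ln M$. Only the flavor-diagonal term $\bm F_0$ survives at order $M^{-2}$. This agrees with the observation in Ref.~\cite{Ma} that the neutral contribution to the $b$ quark EDM does not cancel and comes mainly from the light state.

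\paragraph{The exact remainder in the G3HDM.}
On $n^\perp$ define $\Gamma=(t+\cH)^{-1}$ and $Q_t=\Pi Q\Pi-\bm\omega\bm\omega^T/(t+m_0^2)$. By Eq.~\eqref{eq:V2}, the equation $\Sigma\chi=\psi$ reads $\chi=\Gamma\psi-\Gamma Q_t\re\chi$. Its real part gives $\re\chi=[1+(\re\Gamma)Q_t]^{-1}\re(\Gamma\psi)$. According to Eq.~\eqref{eq:anti}, the integrand of $F$ is twice the coefficient of $\psi^*$ in $\chi$. Therefore
\begin{equation}
F=-\int d\rho(t)\;\Gamma\,Q_t\left[1+(\re\Gamma)Q_t\right]^{-1}\Gamma^T .
\label{eq:exact}
\end{equation}
This holds to all orders in the quartic couplings and involves only $2\times2$ matrices.

These results remain valid where the pairwise picture fails. Take $\cH=\mu^2\Pi$ and $Q=m_h^2nn^T+q\Pi$, and let $\hat e_1,\hat e_2$ be a real orthonormal basis of $n^\perp$. The degenerate pairs are $(\hat e_1,\hat e_2)$ and $(i\hat e_1,i\hat e_2)$. For $x_{f'f}=ix_{ff'}$, with $x_{ff'}$ a real multiple of $\hat e_1+\hat e_2$, the two CP-odd invariants within each pair are equal. The cancellation then takes place between the pairs.

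\subsection{The two-loop electron EDM}

The one-loop amplitude is small because $\chi_k\chi_k^T$ changes sign under $\chi_k\to i\chi_k$. Exchange between an electron and a top loop also contains $\chi_k\chi_k^\dagger$, which does not change sign. The two members of a pair then add.

We write
\begin{equation}
d_e=\frac{e\,\alpha\,m_e}{64\pi^3v^2}\,\delta_e
\end{equation}
and compute $\delta_e$ at two loops and at order $1/\mu_i^2$. We keep terms linear in the electron Yukawa couplings and neglect loops of fermions lighter than the top quark.

\paragraph{Reduction to two doublets.}
Integrate out the $H_i$ in the unbroken phase. Gauge interactions do not change the doublet index, so a heavy line ends only on a Yukawa or quartic vertex. The matrix elements of the resulting dimension-six operators do not depend on the number of doublets. There are three kinds of terms.

(i) Tree-level coefficients multiply two-loop matrix elements. They arise from the exchange of one $H_i$ and are sums over $i$.

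(ii) One-loop coefficients multiply one-loop matrix elements. The operators with such matrix elements are the dipoles, the CP-odd bosonic operators, $O_{le}$ and $O^{(3)}_{lequ}$~\cite{Kley}. A scalar loop generates no dual field strength. The one-loop dipoles and the phases of $O_{le}$ are of higher order in the lepton Yukawa couplings. The coefficient of $O^{(3)}_{lequ}$ comes from boxes with one $H_i$ and one gauge boson, and is again a sum over $i$.

(iii) The dipole coefficient is generated at two loops. One scalar and at least one virtual gauge boson must attach to the lepton line. If the scalar is $H$, the graph is the SM Yukawa coupling times a real number. If it is $H_i$, it must turn into the external $H$ through a top loop or through one quartic vertex. The other two legs of that vertex close a loop of $H$ or of some $H_j$.

Only the $H_j$ loop in (iii) can involve two different heavy doublets. All other terms are sums over $i$ of the 2HDM result with parameters $(\mu_i,\varsigma_i^e,\varsigma_i^t,Z_6=Z_i)$. We first extract these and then treat the $H_j$ loop.

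\paragraph{Top loops.}
Let $\kappa_f^k=vy^k_{ff}/m_f$, $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$. In the 2HDM, Eqs.~(21)--(23) and (27)--(29) of Ref.~\cite{Complete} give
\begin{align}
\delta_e^{\rm top}={}&\sum_k\frac{m_t^2}{m_k^2}\left[\hat f_1(m_k^2)\im\kappa_t^k\re\kappa_e^k+\hat f_2(m_k^2)\re\kappa_t^k\im\kappa_e^k\right]\nonumber\\
&+\frac{m_t^2}{s_W^2}\,\frac{f_5(m_t^2/m_W^2)-f_5(m_t^2/m_{H^\pm}^2)}{m_{H^\pm}^2-m_W^2}\,\im(\varsigma^e\varsigma^{t*}),
\label{eq:top}
\end{align}
where
\begin{equation}
\begin{aligned}[b]
\hat f_n(s)&=\frac{16}{3}f_n(m_t^2/s)+\nu\,\frac{f_n(m_t^2/s)-f_n(m_t^2/m_Z^2)}{1-m_Z^2/s},\\
\nu&=\frac{(1-\frac83s_W^2)(1-4s_W^2)}{2s_W^2c_W^2},\\
f_1(r)&=\int_0^1\frac{dx}{r-x(1-x)}\ln\frac{r}{x(1-x)},\qquad f_2(r)=(1-2r)f_1(r)+2\ln r+4,\\
f_5(r)&=3r-\tfrac12(13-6r)\ln r+(2-r)(2-3r)\left[\mathrm{Li}_2(1-1/r)-\tfrac{\pi^2}{6}\right].
\end{aligned}
\end{equation}
For a heavy doublet of mass $\mu$, the two neutral states have $(\kappa_e,\kappa_t)=(\varsigma^e,\varsigma^{t*})$ and $(i\varsigma^e,-i\varsigma^{t*})$ at leading order. Each of the two coupling products in Eq.~\eqref{eq:top} then sums to $\im(\varsigma^e\varsigma^{t*})$. Since $f_1(r)\to\ln^2r+\pi^2/3$ for small $r$, the heavy states contribute $(m_t^2/\mu^2)\,T\,\im(\varsigma^e\varsigma^{t*})$. With $L=\ln(\mu^2/m_t^2)$,
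\begin{align}
T(L)={}&\left(\tfrac{16}{3}+\nu\right)\left(2L^2-2L+4+\tfrac{2\pi^2}{3}\right)-\nu\,(f_1+f_2)(m_t^2/m_Z^2)\nonumber\\
&+\frac1{s_W^2}\left[2L^2-\tfrac{13}{2}L+\tfrac{4\pi^2}{3}+f_5(m_t^2/m_W^2)\right].
\label{eq:T}
\end{align}
The coefficient of $L^2$ is $3/s_W^2+5/c_W^2$, in agreement with Ref.~\cite{Davila}. The light state enters Eq.~\eqref{eq:top} through
\begin{equation}
\im\kappa_e^h=-\frac{v^2}{\mu^2}\im(\varsigma^eZ_6^*),\qquad
\im\kappa_t^h=\frac{v^2}{\mu^2}\im(\varsigma^tZ_6^*).
\label{eq:kappa}
\end{equation}

\paragraph{Gauge-boson loops.}
The $W$ loops and kite graphs have the form $\sum_kc_k\im\kappa_e^k\,B(m_k^2)$. The function $B$ is the sum of the coefficients in Eqs.~(32), (33), (36), (38) and (40) of Ref.~\cite{AGHP}, and Ref.~\cite{Complete} extends this form to complex Yukawa couplings. The limits that we need are listed in Table~\ref{tab:B}. Terms growing as $\mu^2/m_W^2$ cancel between (36) and (40), and the double logarithms cancel in the sum of the last column.

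\begin{table}[htbp]
\centering
\small
\begin{tabular}{ccc}
\hline\hline
Equation of Ref.~\cite{AGHP}&$m_k=m_h$&$m_k=\mu$\\
\hline
(32)&$-14.22$&$3P_W+2L_W-4$\\
(33)&$-0.08$&$\left(\frac1{4s_W^2}-1\right)\left[3P_W+\frac{c_W^2-s_W^2}{c_W^2}\ln\frac{\mu^2}{m_Z^2}\right]$\\
(36)+(40)&$-7.38+L_W/(4s_W^2)$&$-3P_W/(4s_W^2)$\\
(38)&$-0.54$&$0$\\
\hline\hline
\end{tabular}
\caption{Contributions to $B(m_k^2)$ for $m_{H^\pm}=\mu\gg v$, with $L_W=\ln(\mu^2/m_W^2)$ and $P_W=L_W^2+\pi^2/3$. The numbers correspond to the inputs in Eq.~\eqref{eq:inputs}.}
\label{tab:B}
\end{table}

Orthogonality gives $\sum_kc_k\im\kappa_e^k=0$, so these graphs sum to $\im\kappa_e^h\,[B(m_h^2)-B(\mu^2)]$. We combine them with the light-state terms of Eq.~\eqref{eq:top} by defining
\begin{equation}
S(L)=B(\mu^2)-B(m_h^2)-\frac{m_t^2}{m_h^2}\hat f_2(m_h^2),\qquad
S_t=\frac{m_t^2}{m_h^2}\hat f_1(m_h^2).
\label{eq:S}
\end{equation}
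The function $S$ is linear in $L$ with slope $3/(4c_W^2)$, as found in Refs.~\cite{AGHP,Davila}.

\paragraph{Heavy-scalar loops.}
Consider the $H_j$ loop with one insertion of $\mathcal X$ from Eq.~\eqref{eq:Zij}. Without a gauge leg it only renormalizes the mass matrix. With one gauge leg it vanishes, because both propagators have the same mass. With the external photon and a virtual gauge boson $V$, the two orientations add to the scalar QED triangle times $\mathrm{Tr}(\mathcal X\{\hat Q,T^V\})$. Here $\hat Q=\mathrm{diag}(1,0)$, and $T^V$ includes the gauge coupling.

The boson $V$ can attach to either lepton leg, and its mass is negligible at this order. All graphs therefore share the loop function of the photon graph, and their group factor is
\begin{equation}
\sum_V\left(T^V_{\ell_L}+T^V_{e_R}\right)\left[Z_{ij}^*\mathrm{Tr}\{\hat Q,T^V\}+Z_{ij}^{\prime*}\{\hat Q,T^V\}\right]\langle H\rangle
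=\left[-\frac{3g'^2+g^2}{2}Z_{ij}^*+\frac{g^2}{2}Z_{ij}^{\prime*}\right]\langle H\rangle .
\label{eq:group}
\end{equation}
The three terms come from $B$, $W^3$ and $W^{1,2}$.

The photon alone has the factor $-4e^2Z_{ij}^*$. By Eqs.~(42) and (43) of Ref.~\cite{Complete}, it contributes $2v^2k_{ij}\im(\varsigma^e_iZ_{ij}^*)$ to $\delta_e$, where
\begin{equation}
k_{ij}=\frac{\varphi(\mu_j^2/\mu_i^2)}{\mu_i^2}
=\int_0^1\!dx\int_0^\infty\!dt\,\frac{x(1-x)}{(t+\mu_j^2)\,[t+x(1-x)\mu_i^2]}
\label{eq:k}
\end{equation}
and $\varphi(r)=rf_1(r)-\ln r-2$. Equation~\eqref{eq:group} thus replaces $2Z_{ij}$ by $\gamma Z_{ij}+\gamma'Z'_{ij}$, with
\begin{equation}
\gamma=\frac{3}{4c_W^2}+\frac{1}{4s_W^2},\qquad \gamma'=-\frac1{4s_W^2}.
\end{equation}
As a check, for $j=i$ this reproduces the large-mass limit of the sum of the photon, $Z$ and $W$ graphs in Eqs.~(42), (44) and (46) of Ref.~\cite{Complete}.

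\paragraph{The result.}
Collecting the terms, we obtain for arbitrary flavor parameters
\begin{align}
\delta_e={}&\sum_i\frac1{\mu_i^2}\,\im\left[m_t^2\,T(L_i)\,\varsigma_i^e\varsigma_i^{t*}+v^2S(L_i)\,\varsigma_i^eZ_i^*+v^2S_t\,\varsigma_i^tZ_i^*\right]\nonumber\\
&+v^2\sum_{i,j}k_{ij}\,\im\left[\varsigma_i^e\left(\gamma Z_{ij}+\gamma'Z'_{ij}\right)^*\right],
\label{eq:master}
\end{align}
where $L_i=\ln(\mu_i^2/m_t^2)$. Power corrections are of order $v^4/\mu_2^4$, up to logarithms.

\paragraph{Factorization.}
Now impose Eq.~\eqref{eq:gs}. Let $W=\gamma A+\gamma'A'$ and $W'=\gamma A'+\gamma'A$. The four coupling products become
\begin{equation}
\begin{aligned}[b]
&\varsigma_i^e\varsigma_i^{t*}=\frac{v^2P^i_{13}}{v_1v_3},\qquad
\varsigma_i^eZ_i^*=\sum_a\frac{v_a}{v_1}\ell_aP^i_{1a},\qquad
\varsigma_i^tZ_i^*=\sum_a\frac{v_a}{v_3}\ell_aP^i_{3a},\\
&\varsigma_i^e(\gamma Z_{ij}+\gamma'Z'_{ij})^*=\sum_{a,b}\frac{v_a}{v_1}\left[W_{ab}P^i_{1a}P^j_{bb}+W'_{ab}P^i_{1b}P^j_{ba}\right].
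\end{aligned}
\end{equation}
By Eq.~\eqref{eq:ImP}, every imaginary part is proportional to $I$. For a function $E(L)$ define
\begin{equation}
\langle E\rangle=\frac{E(L_2)/\mu_2^2-E(L_1)/\mu_1^2}{1/\mu_2^2-1/\mu_1^2}.
\label{eq:avg}
\end{equation}
Then
\begin{equation}
\boxed{\;\delta_e=-\eta K,\qquad
K=\frac{m_t^2}{v_3^2}\langle T\rangle-(\ell_2-\ell_3)\langle S\rangle-\frac{v_1^2}{v_3^2}(\ell_1-\ell_2)S_t-K_s .\;}
\label{eq:factor}
\end{equation}
The heavy-scalar term is
\begin{equation}
\begin{aligned}[b]
K_s&=\frac{\sum_{i,j}k_{ij}(\sigma_iX_j+\sigma_jY_i)}{1/\mu_2^2-1/\mu_1^2},\\
X_j&=\sum_{a,b}\epsilon_{1a}\left[W_{ab}P^j_{bb}+W'_{ab}\frac{v_b}{v_a}\re P^j_{ab}\right],\qquad
Y_i=\sum_{a,b}\epsilon_{ab}W'_{ab}\frac{v_1}{v_a}\re P^i_{1a}.
\end{aligned}
\label{eq:Ks}
\end{equation}
The first term of $K$ contains no quartic coupling, so it survives when the one-loop cancellation is exact. If $\mu_1=\mu_2$, then $\cH$ is real and $\eta=0$. This is the counterpart of the cancellation between degenerate charged Higgs bosons found in Ref.~\cite{Logan}.

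\subsection{The quark CEDMs and the mercury EDM}

In this subsection we take the generation-specific limit and $Z_i=0$. The gluonic two-loop graphs~\cite{GW,CKY} follow from the photon part of Eq.~\eqref{eq:top} by the replacement $3Q_t^2Q_ee^3\to g_s^3/2$. For the $d$ quark the pair sum gives $f_1+f_2$, as for the electron. For the $u$ quark the coupling is conjugated, and the sum gives $f_1-f_2$. Therefore
\begin{equation}
\begin{aligned}[b]
d_d^g&=\frac{g_s\alpha_sm_d}{16\pi^3v^2}\,\eta\,\frac{m_t^2}{v_3^2}\left\langle L^2-L+2+\frac{\pi^2}{3}\right\rangle,\\
d_u^g&=\frac{g_s\alpha_sm_u}{16\pi^3v^2}\,\eta\,\frac{m_t^2}{v_3^2}\,\langle L-2\rangle,\qquad
d_s^g=-\frac{m_sv_1^2}{m_dv_2^2}\,d_d^g .
\end{aligned}
\label{eq:cedm}
\end{equation}
The last relation uses $\im P^i_{23}$ in place of $\im P^i_{13}$.

The one-loop top--charged-Higgs graph has the chiral couplings $\sqrt2V_{td}m_d\varsigma_i^e/v$ and $-\sqrt2V_{td}m_t\varsigma_i^t/v$. Its loop function is $\cG\simeq(L-3/2)/\mu^2$, and its size is\footnote{Ref.~\cite{Ma} normalizes the one-loop CEDM with $1/32\pi^2$ where we have $1/16\pi^2$. That choice would double the ratio in Eq.~\eqref{eq:ratio}.}
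\begin{equation}
|d_d^g|_{tH^\pm}=\frac{g_sm_d|V_{td}|^2}{8\pi^2v^2}\,|\eta|\,\frac{m_t^2}{v_3^2}\left\langle L-\frac32\right\rangle .
\end{equation}
Equation~\eqref{eq:avg} is a difference quotient in the variable $1/\mu^2$, and the derivative of $E/\mu^2$ in that variable is $E-dE/dL$. For $L_2>5/2$, Cauchy's mean value theorem gives, at some $L\in[L_2,L_1]$,
\begin{equation}
\frac{|d_d^g|_{\text{two-loop}}}{|d_d^g|_{tH^\pm}}
=\frac{\alpha_s}{2\pi|V_{td}|^2}\,\frac{L^2-3L+3+\pi^2/3}{L-5/2}
\ge6.4\,\frac{\alpha_s}{2\pi|V_{td}|^2}>10^3 .
\label{eq:ratio}
\end{equation}
We used $\alpha_s=0.118$ and $|V_{td}|=8.6\times10^{-3}$. Nonzero flavor parameters remove the $|V_{td}|^2$ suppression, so this comparison is specific to the stated limit.

To compare with Ref.~\cite{Ma}, we adopt the matching relation used there,
\begin{equation}
d_{\rm Hg}=-3.2\times10^{-2}\,e\left(d_d^g-d_u^g-0.012\,d_s^g\right).
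\label{eq:Hg}
\end{equation}

\section{Numerical Analysis}
\label{sec:num}

No parameter scan is performed. All numbers are evaluations of the formulas above, with
\begin{equation}
\begin{aligned}[b]
&m_W=80.385~\mathrm{GeV},\quad m_Z=91.1876~\mathrm{GeV},\quad m_t=172.6~\mathrm{GeV},\quad m_h=125~\mathrm{GeV},\\
&v=246~\mathrm{GeV},\quad \alpha=1/128.9,\quad \alpha_s=0.118,\quad m_{u,d,s}=2.16,\ 4.7,\ 92.9~\mathrm{MeV},
\end{aligned}
\label{eq:inputs}
\end{equation}
as in Ref.~\cite{Ma}, and $c_W=m_W/m_Z$. These inputs give $d_e=6.5\times10^{-28}\,\delta_e\ecm$. They also give $\nu=0.127$, $(f_1+f_2)(m_t^2/m_Z^2)=1.62$, $f_5(m_t^2/m_W^2)=6.39$ and $(m_t^2/m_h^2)\hat f_2(m_h^2)=10.94$. Hence
\begin{equation}
\begin{aligned}[b]
&T=19.89L^2-40.08L+145.3,\qquad S=8.74+0.965L,\qquad S_t=15.6,\\
&\gamma=2.087,\qquad \gamma'=-1.122,\qquad \varphi(1)=0.344 .
\end{aligned}
\label{eq:numbers}
\end{equation}

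\paragraph{A lower bound on the electron EDM.}
Let $\lambda_*=\max_k|\lambda_k|$. Assume $v_1\le v_2\le v_3$ and $v_1\le v_3/10$, which hold throughout the scan range of Ref.~\cite{Ma}. We show that
\begin{equation}
\boxed{\;K\ge\min_{L_2\le L\le L_1}\left[9.79L^2-39.4L+91-\lambda_*\,(29+1.94L)\right].\;}
\label{eq:positive}
\end{equation}

We begin with $K_s$. Its numerator is
\begin{equation}
X_2(k_{22}-k_{12})+X_1(k_{21}-k_{11})+Y_2(k_{22}-k_{21})+Y_1(k_{12}-k_{11}).
\end{equation}
By Eq.~\eqref{eq:k}, $k_{ij}$ decreases with each mass. The four differences are therefore nonnegative, and they sum to $2\varphi(1)(1/\mu_2^2-1/\mu_1^2)$. For any mass ratio it follows that
\begin{equation}
|K_s|\le2\varphi(1)\max_i\left(|X_i|,|Y_i|\right).
\end{equation}

The entries of $W$ and $W'$ are bounded by $w=(\gamma+|\gamma'|)\lambda_*$. A unit vector $u\perp n$ satisfies $v_3|u_3|\le v_1|u_1|+v_2|u_2|$. With the ordering of the $v_a$, this gives
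\begin{equation}
\begin{aligned}[b]
|u_2|\sum_b\frac{v_b}{v_2}|u_b|&\le2|u_2|\left(|u_1|+|u_2|\right)\le1+\sqrt2,\\
|u_3|\sum_b\frac{v_b}{v_3}|u_b|&\le|u_3|\sum_b|u_b|\le\frac{1+\sqrt3}{2}.
\end{aligned}
\end{equation}
The $W$ term of $X_j$ is at most $2w$, because $\sum_bP^j_{bb}=1$. Thus $|X_j|\le5.79\,w$. Similarly, $|Y_i|\le2w|u_1|\sum_a|u_a|\le(1+\sqrt3)w$. We conclude that $|K_s|\le12.8\,\lambda_*$.

Next let $\Lambda=A+A'$, so that $|\Lambda_{ab}|\le2\lambda_*$ and $|\ell_a|\le2\lambda_*$. The $S_t$ term in Eq.~\eqref{eq:factor} is then at most $0.63\,\lambda_*$ in magnitude. Since $\lambda_3\ge0$,
\begin{align}
\ell_2-\ell_3&=(\Lambda_{12}-\Lambda_{13})n_1^2+2\lambda_2n_2^2-2\lambda_3n_3^2+\Lambda_{23}(n_3^2-n_2^2)\nonumber\\
&\le2\lambda_*(2n_1^2+n_3^2)\le2\lambda_* .
\end{align}

Finally, apply the mean value theorem to $E=(m_t^2/v_3^2)T-(\ell_2-\ell_3)S$. It gives $\langle E\rangle=E-dE/dL$ at some $L\in[L_2,L_1]$. The two combinations that appear,
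\begin{equation}
T-\frac{dT}{dL}=19.89L^2-79.87L+185.4,\qquad S-\frac{dS}{dL}=7.77+0.965L,
\end{equation}
are positive for $L\ge0$. We may therefore replace $m_t^2/v_3^2$ by $m_t^2/v^2=0.4923$ and $\ell_2-\ell_3$ by $2\lambda_*$. Subtracting the two bounds found above proves Eq.~\eqref{eq:positive}.

For $\lambda_*\le4$, the full quartic range of Ref.~\cite{Ma}, the right side is positive whenever $\mu_2\ge2.5~\mathrm{TeV}$. In this region the two-loop expression~\eqref{eq:factor} vanishes only if the potential conserves CP. With Eq.~\eqref{eq:limits} we obtain limits that hold for every choice of the nine quartic couplings in the stated range:
\begin{equation}
\begin{aligned}[b]
\lambda_*\le4,\ \mu_2\ge3~\mathrm{TeV}:&\qquad K\ge24,\qquad |\eta|<2.7\times10^{-4},\\
\lambda_*\le1,\ \mu_2\ge1~\mathrm{TeV}:&\qquad K\ge37,\qquad |\eta|<1.8\times10^{-4}.
\end{aligned}
\end{equation}

\paragraph{Points with exact one-loop cancellation.}
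Choose $O^{u,d,e}=0$ and
\begin{equation}
\begin{aligned}[b]
&2\lambda_{1,2,3}=\lambda_{4,5,6}=m_h^2/v^2,\qquad \lambda_{7,8,9}=0,\qquad \tan\beta'=20,\\
&|m_{12}^2|=R_{13}=R_{23}=4\times10^6~\mathrm{GeV}^2 ,
\end{aligned}
\label{eq:bench}
\end{equation}
where $\tan\beta'=(v_2^2+v_3^2)^{1/2}/v_1$. For $\tan\beta=v_3/v_2$ between $2$ and $10$, these values lie in the scan range of Ref.~\cite{Ma}. Up to a constant the potential is $\Phi^\dagger\cH\Phi+\lambda_1(\Phi^\dagger\Phi-v^2/2)^2$, so the vacuum is the global minimum.

Here $Q=m_h^2nn^T$, and hence $\omega=q=0$. The light state has SM couplings, and by Eq.~\eqref{eq:main} all one-loop neutral EDMs vanish identically. Tree-level meson mixing also vanishes, since $F=0$ and each pair of down-type flavors has only one nonzero chiral coupling. We have not repeated the rare $B$ decay analysis of Ref.~\cite{Ma}.

At these points $Z_i=Z_{ij}=Z'_{ij}=0$, so only the first term of $K$ remains. Table~\ref{tab:bench} shows the results for $\theta_2=1/2$.

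\begin{table}[htbp]
\centering
\small
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}cccccccc@{}}
\hline\hline
$\tan\beta$&$\mu_2/\mathrm{TeV}$&$\mu_1/\mathrm{TeV}$&$\eta$&$K$&$|d_e|$&$|d_e|/\text{limit}$&$|d_{\rm Hg}|$\\
\hline
2&3.11&8.49&$3.1\times10^{-3}$&313&$6.3\times10^{-28}$&154&$7\times10^{-28}$\\
5&4.53&8.88&$5.9\times10^{-4}$&316&$1.2\times10^{-28}$&29&$1.4\times10^{-28}$\\
10&6.32&8.96&$1.5\times10^{-4}$&353&$3.5\times10^{-29}$&8.4&$4\times10^{-29}$\\
\hline\hline
\end{tabular*}
\caption{Two-loop EDMs, in $e\cdot\mathrm{cm}$, for the parameters in Eq.~\eqref{eq:bench} with $\theta_2=1/2$. The one-loop electron EDM is zero in every row.}
\label{tab:bench}
\end{table}

All three points violate the electron limit. Near $\theta_2=0$ that limit requires $|\sin\pi\theta_2|\lesssim0.01$, $0.04$ and $0.13$ for the three values of $\tan\beta$. In the first row the mercury EDM is about ten times $6.4\times10^{-29}\ecm$, the largest one-loop value among the 4112 points of Ref.~\cite{Ma}.

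For comparison, consider the one-loop electron EDM away from exact cancellation. In the scan range of Ref.~\cite{Ma}, where $|O^e|\le2$, the dominant $\tau$ channel obeys
\begin{equation}
|x_{e\tau}||x_{\tau e}|\le m_e^2\left(\frac4{v_1^2}+\frac{16}{v_2^2}+\frac{36}{v_3^2}\right)<1.9\times10^{-8}.
\end{equation}
For $\omega,q\le v^2$ and $M\ge3~\mathrm{TeV}$, Eqs.~\eqref{eq:dbound} and \eqref{eq:simple} then give $|d_e^N|<2\times10^{-31}\ecm$ for all phases.

\paragraph{Range of validity.}
Equations~\eqref{eq:main}, \eqref{eq:simple} and \eqref{eq:exact} are exact statements about the one-loop amplitude. Equations~\eqref{eq:master}, \eqref{eq:factor} and \eqref{eq:positive} hold at fixed two-loop order and leading power. We have not included QCD running between $m_t$ and $\mu_i$. We expect it to change the top term by tens of percent, which would shift the threshold of $2.5~\mathrm{TeV}$ and the limits on $\eta$. The mercury values also carry the large hadronic and nuclear uncertainty of Eq.~\eqref{eq:Hg}.

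The lower bound assumes Eq.~\eqref{eq:gs}. For general flavor parameters, $m^2_{tt}\simeq m_cO^u_{tc}O^u_{ct}$ (the $\Phi_2$ contribution to the top mass) and its leptonic analogues supply further phases. Equation~\eqref{eq:master} includes them, and they can be tuned against $\eta$.

\section{Conclusion}
\label{sec:concl}

We have turned the pairwise cancellation of neutral-Higgs contributions into an exact inequality. It holds for any number of doublets, needs no gap between the heavy pairs, and is saturated by a two-doublet mass matrix. Flavor-changing one-loop amplitudes fall at least as fast as $M^{-4}\ln M$, and in the G3HDM their remainder is given by a single integral over $2\times2$ matrices.

The cancellation does not extend to two loops, where the members of a pair add. We obtained the electron EDM at order $1/\mu^2$, including loops with two different heavy doublets. For flavor-diagonal lepton and up-quark couplings it is proportional to one invariant $\eta$. At this order, no choice of quartic couplings with $|\lambda_k|\le4$ cancels it for $\mu_2\ge2.5~\mathrm{TeV}$.

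At the points with exact one-loop cancellation that we examined, the electron EDM exceeds its limit by factors of about $8$ to $150$, and the two-loop CEDM far exceeds the one-loop top--charged-Higgs term. EDM constraints on the scalar phase of the G3HDM must therefore be derived at two loops, where the electron is at least as sensitive as mercury at these points.

\section*{Data Availability Statement}

No data sets were produced. Every number follows from the displayed and cited formulas.

\end{document}
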